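# A short proof of the Borodin–Duits formula for the biased 2×2 periodic Aztec diamond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Duits expressed the correlation kernel of the biased $2\times2$ periodic Aztec diamond as a double contour integral built from a linear flow on an elliptic curve. We prove their theorem directly from the Eynard–Mehta definition of the kernel. The flow comes from the product of the roots of one quadratic. The integral comes from tracking the support of one vector and summing a geometric series. The argument is exact for finitely many paths, so it needs no error estimates.

## 1. Introduction

The main theorem of Borodin and Duits [BD, Theorem 3.1], stated below as Theorem 1, has two ingredients:

* **(A)** a formula for the kernel in terms of a Wiener–Hopf factorization of a matrix symbol;
* **(B)** a description of the factors by repeated addition of a point on an elliptic curve.

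### Known proofs

For (A), Borodin and Duits quote Berggren and Duits [BeD, Theorem 3.1]. That proof uses the matrix orthogonal polynomials of Duits and Kuijlaars [DK] and analyses a Riemann–Hilbert problem as the number $M$ of paths tends to infinity. It needs factorizations of the symbol in both orders.

The most elementary proof of (A) that I know is due to Chhita and Duits [CD]. Following Widom, they build an approximate inverse from the two factorizations and show that the error vanishes as $M\to\infty$. Kuijlaars and Piorkowski [KP] instead solve the Riemann–Hilbert problem exactly, again using both factorizations.

For (B), the proof in [BD, Section 4] solves for a normalized factorization and parametrizes an isospectral set of matrices by the curve. It then computes the addition law and the refactorization map as rational functions and compares them.

Later work treats more general weights using theta functions. See [KP] and Berggren and Borodin [BB] for the factors. See Boutillier and de Tilière [BT] and Berggren, Borodin and George [BBG] for the inverse Kasteleyn matrix. Recovering Theorem 1 from these results also requires uniformizing the curve and translating back to its affine coordinates.

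### What is new

The formula is due to Borodin and Duits. This paper contributes shorter arguments for both of its ingredients, which I have not found in the literature.

1. **For (B),** we use the slope of the chord as a coordinate. Exchanging the two matrix factors then exchanges the two roots of a quadratic (Lemma 2). We need no explicit addition formula, uniqueness of factorization, parametrization theorem or theta function.
2. **For (A),** we show that the error made by replacing the finite inverse by the half-line inverse is zero at the sites in question (Lemma 3). This uses one factorization and no estimates, orthogonal polynomials or Riemann–Hilbert problem. It also gives an explicit $M$ from which the finite kernel equals its limit.

Two standard ideas are borrowed. Factorizing a power by repeatedly swapping factors is taken from [BeD, BD], and goes back to Moser and Veselov [MV]. The half-line inverse is the classical Wiener–Hopf one [GK], used for tilings by Johansson [J].

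The only results we quote are the Lindström–Gessel–Viennot and Eynard–Mehta theorems. As in [BD], they serve only to define the kernel.

## 2. The model and the theorem

Fix an integer $N\ge1$ and reals $0<a<1$ and $\alpha>0$.

### The kernel

Put $\alpha_u=\alpha$ for even $u$ and $\alpha_u=1/\alpha$ for odd $u$. For $1\le r\le 2N$ and $u,v\in\mathbb Z$, let

$$
T_r(u,v)=\begin{cases}\alpha_u\,(\mathbf 1_{v=u}+a\,\mathbf 1_{v=u+1}),& r\text{ odd},\\ a^{u-v}\,\mathbf 1_{v\le u},& r\text{ even}.\end{cases}
$$

Write $T_{q,r}=T_{q+1}\cdots T_r$, with $T_{r,r}=\mathrm{Id}$, and put $W=T_{0,2N}$.

The model of [BD, Section 2] consists of $M$ non-intersecting paths with these step weights. They start at time $0$ and end at time $2N$ on the set

$$I=\{0,-1,\dots,1-M\}.$$

Their positions $u_r^1>\dots>u_r^M$ have probability proportional to $\prod_{r=1}^{2N}\det[T_r(u_{r-1}^i,u_r^\ell)]_{i,\ell=1}^M$. For $M\ge N$, the top $N$ paths encode a domino tiling of the Aztec diamond of size $N$ with the biased $2\times2$ periodic weights.

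Let $G$ be the $I\times I$ submatrix of $W$. By the Lindström–Gessel–Viennot theorem [L, GV], $\det G$ is the total weight of the non-intersecting families. The horizontal paths form one such family, so $\det G>0$. By the Eynard–Mehta theorem [EM, J], the points $(r,u_r^i)$ form a determinantal process with kernel

$$
K_{N,M}(r,u;r',u')=-\mathbf 1_{r'<r}\,T_{r',r}(u',u)+\sum_{i,\ell\in I}T_{r',2N}(u',i)\,G^{-1}(i,\ell)\,T_{0,r}(\ell,u). \tag{1}
$$

The kernel $K_N$ of [BD] is the pointwise limit of $K_{N,M}$ as $M\to\infty$. We will prove that this limit exists.

### Symbols

For a $2\times2$ matrix function $F$ analytic in the annulus $a^2<|z|<a^{-2}$, define

$$
\mathsf T[F](2k-j,\,2k'-j')=\frac1{2\pi i}\oint_{|z|=1}F(z)_{jj'}\,\frac{dz}{z^{k'-k+1}},\qquad k,k'\in\mathbb Z,\quad j,j'\in\{0,1\}. \tag{2}
$$

All circles are oriented counterclockwise. The entries decay exponentially away from the diagonal, so $\mathsf T[F]$ acts on bounded column vectors. Multiplying Laurent series gives $\mathsf T[FH]=\mathsf T[F]\,\mathsf T[H]$.

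The odd and even steps are $\mathsf T[A_o]$ and $\mathsf T[A_e]$, where

$$
A_o(z)=\begin{pmatrix}\alpha&a\alpha z\\ a/\alpha&1/\alpha\end{pmatrix},\qquad
A_e(z)=\frac1{1-a^2/z}\begin{pmatrix}1&a\\ a/z&1\end{pmatrix}.
$$

Their product is

$$
A_o(z)A_e(z)=\frac{z}{z-a^2}\,P(z),\qquad
P(z)=\begin{pmatrix}(1+a^2)\alpha&a\alpha(z+1)\\ \frac a\alpha\left(1+\frac1z\right)&(1+a^2)/\alpha\end{pmatrix}. \tag{3}
$$

### The flow

Put $c=\frac12(1+a^2)(\alpha+1/\alpha)$. The curve of [BD], with denominators cleared, is

$$
\mathcal E:\qquad c^2(y^2-x^2)=x(a^2-x)(1-a^2x). \tag{4}
$$

Let $\mathcal E_-$ be its set of real points with $x<0$, and let $Q=(a^{-2},a^{-2})\in\mathcal E$. For $p\in\mathcal E_-$ let $\sigma(p)=p+Q$. That is, take the third intersection of the line $pQ$ with $\mathcal E$, counted with multiplicity, and reflect it in the $x$-axis. Lemma 2 shows that $\sigma(p)\in\mathcal E_-$. Set

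$$
p_0=\Big(-1,\,-\frac{1-\alpha^2}{1+\alpha^2}\Big)\in\mathcal E_-,\qquad p_n=\sigma^n(p_0).
$$

For $p=(x,y)\in\mathcal E_-$ define, as in [BD],

$$
\mathsf a=\frac{a\alpha c\,(y-x)}{1-a^2x},\qquad \mathsf b=-\frac1{a\alpha x},\qquad \mathsf d=\frac{a\alpha\,x(x-a^{-2})}{c\,(y-x)},
$$

$$
\mathcal P_-(p)=\mathsf b\begin{pmatrix}\mathsf a&0\\0&1\end{pmatrix}\begin{pmatrix}1&1\\ a^2/z&1\end{pmatrix}\begin{pmatrix}1&0\\0&\mathsf a\end{pmatrix},\qquad
\mathcal P_+(p)=\begin{pmatrix}1&0\\0&\frac{a^2}{\alpha^2}\mathsf d\end{pmatrix}\begin{pmatrix}1&a^2z\\1&1\end{pmatrix}\begin{pmatrix}1&0\\0&\mathsf d\end{pmatrix}.
$$

Finally, put

$$
P_-(z)=\mathcal P_-(p_0)\cdots\mathcal P_-(p_{N-1}),\qquad P_+(z)=\mathcal P_+(p_{N-1})\cdots\mathcal P_+(p_0).
$$

**Theorem 1.** *Let $r=2m+\varepsilon$ and $r'=2m'+\varepsilon'$ lie in $\{0,\dots,2N\}$, and let $u=2k-j$ and $u'=2k'-j'$ be any integers, where $\varepsilon,\varepsilon',j,j'\in\{0,1\}$. Let $a^2<\rho_1<\rho_2<a^{-2}$. Then $K_N(r,u;r',u')$ exists and is the $(j',j)$ entry of*

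$$
\begin{aligned}
&-\frac{\mathbf 1_{r'<r}}{2\pi i}\oint_{|z|=1}A_o(z)^{-\varepsilon'}P(z)^{m-m'}A_o(z)^{\varepsilon}\,\frac{z^{m-k-m'+k'}}{(z-a^2)^{m-m'}}\,\frac{dz}z\\
&+\frac1{(2\pi i)^2}\oint_{|w|=\rho_1}\oint_{|z|=\rho_2}A_o(w)^{-\varepsilon'}P(w)^{N-m'}P_+(w)^{-1}P_-(z)^{-1}P(z)^mA_o(z)^{\varepsilon}\\
&\hspace{4cm}\times\frac{w^{k'+N-m'}(z-a^2)^{N-m}}{z^{k+N-m}(w-a^2)^{N-m'}}\,\frac{dz\,dw}{w(z-w)}.
\end{aligned}\tag{5}
$$

*More precisely, $K_{N,M}(r,u;r',u')$ equals this entry whenever $M\ge N$ and $M>m'-u'$.*

The first assertion is [BD, Theorem 3.1], with one misprint corrected and the indexing matched to (1) and (2). Section 4 explains these differences.

## 3. Proof

### Step 1. Swapping the factors is the chord construction

For $s,t\ne0$ and $p=(x,y)$ with $x\ne0$, define

$$
D(s)=\begin{pmatrix}1&a\alpha s\\ \frac a{\alpha sz}&1\end{pmatrix},\qquad
U(t)=\begin{pmatrix}1/t&a\alpha z\\ a/\alpha&t\end{pmatrix},\qquad
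L(p)=\begin{pmatrix}c\left(1-\frac yx\right)&a\alpha(z-x)\\ \frac a\alpha\left(1-\frac1{xz}\right)&c\left(1+\frac yx\right)\end{pmatrix}.
$$

Then $L(p_0)=P$, and

$$
D(s)D(-s)=(1-a^2/z)\,\mathrm{Id},\qquad \det U(t)=1-a^2z. \tag{6}
$$

On $\mathcal E_-$ the right side of (4) is negative, so $|y|<|x|$ and hence $y>x$. Thus each $p\in\mathcal E_-$ determines positive numbers

$$
s=\frac{c\,(y-x)}{1-a^2x},\qquad t=-\frac xs .
$$

In these terms $\mathsf a=a\alpha s$, $\mathsf b=1/(a\alpha st)$ and $\mathsf d=\alpha t/a$. Therefore

$$
\mathcal P_-(p)=t^{-1}D(s),\qquad \mathcal P_+(p)=t\,U(t). \tag{7}
$$

**Lemma 2.** *For $p\in\mathcal E_-$ we have $\sigma(p)\in\mathcal E_-$, and*

$$D(s)U(t)=L(p),\qquad U(t)D(s)=L(\sigma(p)).$$

*Proof.* Multiplying out gives

$$
D(s)U(t)=\begin{pmatrix}a^2s+\frac1t&a\alpha(z+st)\\ \frac a\alpha\left(1+\frac1{stz}\right)&\frac{a^2}s+t\end{pmatrix},\qquad
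U(t)D(s)=\begin{pmatrix}\frac{a^2}s+\frac1t&a\alpha\left(z+\frac st\right)\\ \frac a\alpha\left(1+\frac t{sz}\right)&a^2s+t\end{pmatrix}.
$$

The line through $p$ and $Q$ is $c(Y-X)=s(1-a^2X)$. On this line, equation (4) becomes

$$
(1-a^2X)\,\big[\,sc(Y+X)-X(a^2-X)\,\big]=0 .
$$

The first factor accounts for $Q$. Since $c(Y+X)=s+(2c-a^2s)X$ on the line, the bracket is a monic quadratic in $X$ with constant term $s^2$. One root is $x=-st$, so the other is $-s/t$. This includes the case $t=1$ of a double root.

Thus $\sigma(p)$ has abscissa $-s/t<0$. It lies in $\mathcal E_-$, and the off-diagonal entries agree in both identities.

At either root, the equation of the line and the vanishing of the bracket give, respectively,

$$
c\Big(1-\frac YX\Big)=a^2s-\frac sX,\qquad c\Big(1+\frac YX\Big)=\frac{a^2}s-\frac Xs .
$$

At $X=-st$ these are the diagonal entries of $D(s)U(t)$. At $X=-s/t$ they are the diagonal entries of $U(t)D(s)$ in the opposite order, and the reflection $Y\mapsto-Y$ exchanges them. ∎

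By (7) and Lemma 2,

$$L(p_n)^\ell=\mathcal P_-(p_n)\,L(p_{n+1})^{\ell-1}\,\mathcal P_+(p_n)\qquad(\ell\ge1).$$

Starting from $L(p_0)=P$ and iterating gives $P^N=P_-P_+$. Hence, by (3),

$$
W=W_-W_+,\qquad\text{where}\quad W_-=\mathsf T\big[(1-a^2/z)^{-N}P_-\big],\quad W_+=\mathsf T[P_+].
$$

By (6), both symbols have analytic inverses in the annulus, so $W_-$ and $W_+$ are invertible.

### Step 2. The half-line inverse gives the exact answer

We record three facts about a bounded column vector $f$.

* **(i)** $(W_+f)(v)$ depends only on $f(v),\dots,f(v+N)$.
* **(ii)** $(W_-^{-1}f)(v)$ depends only on $f(v-N),\dots,f(v)$.
* **(iii)** $(T_{0,r'}^{-1}f)(v)$ depends only on the values of $f$ at sites $\ge v-m'$.

Indeed, by (2), $\mathsf T[U(t)]$ has nonzero entries only at positions $(v,v)$ and $(v,v+1)$. Likewise $\mathsf T[D(-s)]$ has them only at $(v,v)$ and $(v,v-1)$. By (6) and (7), up to constant factors, $W_+$ is a product of $N$ matrices of the first kind and $W_-^{-1}$ is a product of $N$ of the second kind. This gives (i) and (ii).

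For (iii), note that $T_{0,r'}$ contains exactly $m'$ even steps, and that

$$
(T_q^{-1}f)(v)=\begin{cases}\sum_{n\ge0}(-a)^nf(v+n)/\alpha_{v+n},&q\text{ odd},\\ f(v)-af(v-1),&q\text{ even}.\end{cases}
$$

Let $\Pi$ denote multiplication by the indicator of $\{v\le0\}$.

**Lemma 3.** *If $M\ge N$ and $M>m'-u'$, then the double sum in (1) equals*

$$
\big(T_{r',2N}\,W_+^{-1}\,\Pi\,W_-^{-1}\,T_{0,r}\big)(u',u). \tag{8}
$$

*Proof.* Let $h=T_{0,r}(\cdot,u)$, and let $g$ be $G^{-1}(h|_I)$ extended by zero outside $I$. The double sum is $(T_{r',2N}\,g)(u')$. Since $Wg=h$ on $I$, we can write

$$
W_-W_+\,g=h+e_\uparrow+e_\downarrow ,
$$

where $e_\uparrow$ and $e_\downarrow$ are bounded and supported on $\{v>0\}$ and $\{v\le-M\}$, respectively.

Apply $\Pi W_-^{-1}$ to this identity. By (i), $\Pi W_+g=W_+g$. By (ii), $\Pi W_-^{-1}e_\uparrow=0$. Also by (ii), $W_-^{-1}e_\downarrow$ is supported on sites $v\le N-M\le0$, so $\Pi$ fixes it. Hence

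$$
W_+\,g=\Pi W_-^{-1}h+W_-^{-1}e_\downarrow .
$$

Now apply $T_{r',2N}W_+^{-1}$ and use $T_{r',2N}W^{-1}=T_{0,r'}^{-1}$:

$$
T_{r',2N}\,g=T_{r',2N}W_+^{-1}\Pi W_-^{-1}h+T_{0,r'}^{-1}e_\downarrow .
$$

By (iii), the last term vanishes at $u'$, because $u'-m'>-M$. ∎

### Step 3. Summing a geometric series

For $r'\le r$, the symbol of $T_{r',r}$ is $A_o^{-\varepsilon'}(A_oA_e)^{m-m'}A_o^{\varepsilon}$. By (2) and (3), the first term of (1) is therefore the $(j',j)$ entry of the first line of (5).

In the same way, $T_{r',2N}W_+^{-1}=\mathsf T[F]$ and $W_-^{-1}T_{0,r}=\mathsf T[H]$, where

$$
F(w)=\Big(\frac w{w-a^2}\Big)^{N-m'}A_o(w)^{-\varepsilon'}P(w)^{N-m'}P_+(w)^{-1},
$$

$$
H(z)=\Big(\frac{z-a^2}z\Big)^{N-m}P_-(z)^{-1}P(z)^mA_o(z)^{\varepsilon}.
$$

Both are analytic in the annulus, so their coefficients may be computed on the circles of radii $\rho_1$ and $\rho_2$. The sites $v\le0$ are exactly the pairs $2n,\,2n-1$ with $n\le0$. Thus (8) is the $(j',j)$ entry of

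$$
\sum_{n\le0}\frac1{(2\pi i)^2}\oint_{|w|=\rho_1}\frac{F(w)\,dw}{w^{n-k'+1}}\oint_{|z|=\rho_2}\frac{H(z)\,dz}{z^{k-n+1}}
=\frac1{(2\pi i)^2}\oint_{|w|=\rho_1}\oint_{|z|=\rho_2}F(w)H(z)\,\frac{w^{k'}}{z^k}\,\frac{dz\,dw}{w(z-w)} .
$$

The geometric series converges uniformly because $\rho_1<\rho_2$. The right side is the double integral in (5).

This proves the formula for every $M\ge N$ with $M>m'-u'$. It does not depend on $M$, so the limit $K_N$ exists and is given by (5) at every pair of points. Theorem 1 is proved. ∎

## 4. Remarks

### Comparison with the printed formula

Our $k,k'$ are called $x,x'$ in [BD]. Formula (5) differs from the display in the arXiv version of [BD, Theorem 3.1] in three ways.

1. **Order of the indices.** With convention (2), the row index is $j'$ and the column index is $j$. We have made this explicit.

2. **The left factor.** It is printed there as $A_e^{-\varepsilon'}$, a misprint for $A_o^{-\varepsilon'}$. For $(r',r)=(1,2)$, the single integral must have the symbol $A_e=A_o^{-1}(A_oA_e)$. The products in [BD, Proposition 2.1] also give $A_o^{-\varepsilon'}$.

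3. **The origin.** The last denominator is printed there as $z(z-w)$. Replacing $(k,k')$ by $(k+1,k'+1)$ in (5) produces exactly that denominator and changes nothing else. So the printed version describes the same process with its top path starting at height $-2$, and Theorem 1 covers it too. When the top path starts at height $0$, the denominator must be $w(z-w)$.

As a check, take $N=M=1$ and $(r,u)=(r',u')=(1,1)$. Formula (5) reduces to

$$
\frac{a^2}{2\pi i}\oint_{|w|=\rho_1}\frac{(1-w)\,dw}{(w-a^2)(1-a^2w)}=\frac{a^2}{1+a^2}.
$$

This is correct: there are two paths, of weights $\alpha$ and $a^2\alpha$, and only the second visits $(1,1)$.

### Special parameters

The condition $a<1$ is already required by the contours in [BD, Theorem 3.1]. At $a=1$, the kernel is the limit of (5) as $a\uparrow1$. Indeed, (1) is rational in $a$ with denominator $\det G>0$, and our threshold for $M$ does not depend on $a$.

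For $\alpha=1$, the point $p_0=(-1,0)$ is an isolated double point of the cubic. Then $s=t=1$, the flow is constant, and the proof applies unchanged.

If $Q$ has order $d$, then $p_{n+d}=p_n$. For a diamond of size $dN$, the products $P_\pm$ are then $N$th powers of the products over one period. This is the periodic form of the formula, [BD, Corollary 3.2].
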